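\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\no}{\varnothing}

\title{Square-Difference-Free Sets of Exponent $0.7584$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct subsets of $\{1,\ldots,N\}$ of size $\gg N^{0.7584}$ in which no two elements differ by a nonzero square. This improves Krachun's exponent $0.75279\ldots$, as well as the exponent $0.75806\ldots$ announced by Naslund. The sets are built from residue classes to varying square moduli, ordered by intervals. The new gain comes from two small configurations, one coupling the primes $5$ and $7$ and the other coupling $23$ and $43$. All the data are listed in the paper and can be checked with a calculator.
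\end{abstract}

\section{Introduction}

Call a set of integers \emph{square-difference-free} if no two of its elements differ by a nonzero square, and let $D(N)$ be the size of the largest such subset of $\{1,\ldots,N\}$. The theorem of Furstenberg~\cite{Fur} and S\'ark\"ozy~\cite{Sar} states that $D(N)=o(N)$. After the quantitative bounds of Green and Sawhney~\cite{GS} and of Fan and Lott~\cite{FL}, a recent preprint of OpenAI~\cite{OAI} gives $D(N)\ll N^{1-c}$ for a very small absolute constant $c>0$.

As for lower bounds, Ruzsa~\cite{Ruz} obtained the exponent $0.73307\ldots$ by restricting every second digit in base $65$. Beigel and Gasarch~\cite{BG} and Lewko~\cite{Lew} reached $0.73341\ldots$ with base $205$. Krachun~\cite{Kra} passed $3/4$ by proving that
\[
 \liminf_{N\to\infty}\frac{\log D(N)}{\log N}\geq 0.7527964558\ldots.
\]
He permits square differences between residues, provided that a rank function is strictly monotone along them. When coprime moduli are combined, the numbers of residues multiply but the ranks only add. His residues come from \emph{Paley chains}: sequences $(s_0,\ldots,s_{t-1})$ modulo a prime $p\equiv3\pmod4$ in which all differences $s_j-s_i$ with $i<j$ are nonzero squares.

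Two computer-assisted improvements have since been announced online.\footnote{These two announcements are described from memory. No result from either is used in the proofs.} Jones~\cite{Jon} reached $0.7537\ldots$ with ranked sets to composite moduli. Naslund~\cite{Nas} reached $0.75806\ldots$ by replacing ranks with intervals of unequal lengths, using the composite bases $5\cdot43$ and $19\cdot23$, and adding a recursive construction at the prime $2$. We prove the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that
\[
 D(N)\geq c\,N^{0.7584}\qquad\text{for all }N\geq1.
\]
\end{theorem}

The unrestricted digits in our construction are Ruzsa's idea, and the gluing and lifting steps are Krachun's. The use of intervals, the form of the criterion in Lemma~\ref{lem:criterion}, and the idea of separate windows for even and odd integers in Lemma~\ref{lem:two} are due to Naslund. We prove everything that we need.

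There are two new ingredients. First, the number of digits prescribed at one prime may depend on the digits seen at another. For the pair $5,7$ this lets us postpone the choice of a base-$5$ digit while the prescribed base-$7$ digits are zero, and place the postponed classes in the same intervals as the others (Lemma~\ref{lem:35}). Second, we order $38$ residues modulo $23\cdot43$, where the product of the longest Paley chains has only $35$ (Lemma~\ref{lem:989}).

Section~\ref{sec:construction} contains the general criterion, the explicit configurations and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:discussion} comments on the size of the gain and on what remains open.

\section{The construction}\label{sec:construction}

For $X,Y\subseteq\Z$, write $X\to Y$ if $y-x\in\{0,1,4,9,\ldots\}$ for some $x\in X$ and $y\in Y$. A \emph{cell} is a residue class $r+m\Z$ whose modulus $m\geq1$ is a perfect square. An \emph{interval} is a closed subinterval of $[0,1]$ of positive length, and $I\preceq J$ means that $\max I\leq\min J$.

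\begin{definition}
An \emph{ordered family} $\cF$ is a finite list of pairs $(X_a,I_a)$, where $X_a$ is a cell of modulus $m_a$ and $I_a$ is an interval, such that
\begin{equation}\label{eq:order}
 a\neq b,\quad X_a\to X_b\quad\Longrightarrow\quad I_a\preceq I_b.
\end{equation}
Its \emph{support} is the set of primes dividing some $m_a$. For $\alpha,f>0$ its \emph{weight} is
\[
 Z_{\alpha,f}(\cF)=\sum_a m_a^{-\alpha}|I_a|^f.
\]
We call $\cF$ a \emph{$(P,H)$-block}, for positive integers $P$ and $H$, if every $m_a$ equals $P$ and every $I_a$ has the form $[j_a/H,(j_a+1)/H]$ with $j_a\in\Z$.
\end{definition}

The cells of an ordered family are disjoint, since a common element would force both $I_a\preceq I_b$ and $I_b\preceq I_a$. Blocks are the ranked blocks of~\cite{Kra}, with the direction of the rank reversed.

\begin{lemma}[Substitution]\label{lem:sub}
Let $\cF$ and $\cG$ be ordered families, let $(r+m\Z,I)$ be a member of $\cF$, and let $\phi$ be the increasing affine bijection from $[0,1]$ to $I$. Replacing this member by the pairs $(r+mY,\phi(J))$, for $(Y,J)\in\cG$, gives an ordered family. If $Z_{\alpha,f}(\cG)\geq1$, the weight does not decrease.
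\end{lemma}

\begin{proof}
The new cells lie in $r+m\Z$ and the new intervals lie in $I$, so \eqref{eq:order} needs checking only for two new members. Since $m$ is a square, $r+mY\to r+mY'$ implies $Y\to Y'$. Hence $J\preceq J'$ and $\phi(J)\preceq\phi(J')$. The contribution of the replaced member to the weight is multiplied by $Z_{\alpha,f}(\cG)$.
\end{proof}

The next lemma shows that allowing different moduli within one family costs only a logarithmic factor.

\begin{lemma}[From an ordered family to a block]\label{lem:block}
Let $\cF$ be an ordered family with $n$ members, all with intervals of length less than $1$, and suppose that $Z_{\alpha,f}(\cF)\geq1$. For every $0<\delta<1/2$ there is a $(P,H)$-block, with support contained in that of $\cF$ and $2\leq H\ll1/\delta$, which has
\[
 \gg P^\alpha\delta^{-f}\bigl(\log(1/\delta)\bigr)^{-n}
\]
members. The implied constants depend only on $\cF$.
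\end{lemma}

\begin{proof}
Let $\eta$ and $\theta$ be the least and greatest interval lengths in $\cF$. Start from $\cF$, and substitute $\cF$ into any member whose interval is longer than $\delta$, for as long as there is one. Each member that arises corresponds to a word in the members of $\cF$, and its modulus and length are the products of those of the letters. No word has more than $K=\lceil\log\delta/\log\theta\rceil$ letters, so the process stops. By Lemma~\ref{lem:sub} the result is an ordered family of weight at least $1$, and all its lengths lie in $(\eta\delta,\delta]$.

The modulus of a word depends only on how often each letter occurs, so there are at most $(K+1)^n$ moduli. The members with some one modulus $P$ therefore have total weight at least $(K+1)^{-n}$. Each contributes at most $P^{-\alpha}\delta^f$, which gives the required number of members.

For these members put $j_a=\lfloor\min I_a/(\eta\delta)\rfloor$, and let $H=\lceil1/(\eta\delta)\rceil$. Then $0\leq j_a<H$, and $I_a\preceq I_b$ implies $j_a<j_b$. Replacing $I_a$ by $[j_a/H,(j_a+1)/H]$ gives the block.
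\end{proof}

\begin{lemma}[Gluing and lifting, after Krachun]\label{lem:lift}
For $1\leq i\leq\ell$, suppose that there is a $(P_i,H_i)$-block with $n_i$ members, and that the $P_i$ are pairwise coprime. Put $P=\prod P_i$, $H=\sum H_i$ and $n=\prod n_i$. Then $D((PH)^L)\geq n^L$ for every integer $L\geq1$.
\end{lemma}

\begin{proof}
Choose one member $a_i$ from each block. By the Chinese remainder theorem, $\bigcap X_{a_i}$ is a cell of modulus $P$. Give it the index $\sum j_{a_i}<H$. If $\bigcap X_{a_i}\to\bigcap X_{b_i}$, then $X_{a_i}\to X_{b_i}$ for every $i$, so $j_{a_i}<j_{b_i}$ whenever $a_i\neq b_i$. We thus have a $(P,H)$-block with $n$ members. Substituting it into every member, $L-1$ times over, gives a $(P^L,H^L)$-block with $n^L$ members.

From each cell $r_a+P^L\Z$ of this last block, where $0\leq r_a<P^L$, take the integer
\[
 x_a=r_a+P^L(H^L-1-j_a).
\]
These integers are distinct and lie in $[0,(PH)^L)$. If $x_b-x_a$ were a positive square, then \eqref{eq:order} would give $j_a<j_b$, and so $x_b<x_a$, which is absurd. Hence the integers $x_a+1$ form the required set.
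\end{proof}

\begin{lemma}[The criterion]\label{lem:criterion}
Let $\cF_1,\ldots,\cF_\ell$ be ordered families with pairwise disjoint supports and with all intervals of length less than $1$. Suppose that $\alpha,f_1,\ldots,f_\ell>0$ satisfy
\[
 Z_{\alpha,f_i}(\cF_i)\geq1\quad(1\leq i\leq\ell),\qquad f_1+\cdots+f_\ell>\alpha.
\]
Then $D(N)\gg N^\alpha$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:block} to each family with the same $\delta$. In the notation of Lemma~\ref{lem:lift} we have $H\ll1/\delta$, and so
\[
 \frac{n}{(PH)^\alpha}\gg\delta^{\alpha-\sum f_i}\bigl(\log(1/\delta)\bigr)^{-O(1)}.
\]
The right side tends to infinity as $\delta\to0$, so we may fix $\delta$ with $n\geq(PH)^\alpha$. For $N\geq PH$, choose $L$ with $(PH)^L\leq N<(PH)^{L+1}$. Then $D(N)\geq n^L\geq(PH)^{-\alpha}N^\alpha$. For smaller $N$ the last bound is trivial.
\end{proof}

It remains to supply the families. From now on
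\[
 \alpha=0.7584,\qquad \beta=2\alpha-1=0.5168.
\]
At odd primes we describe them by digits. For a word $d=d_0\ldots d_{k-1}$ in $\{0,\ldots,p-1\}$, let $[d]_p$ be the set of integers whose least nonnegative residue modulo $p^{2k}$ has base-$p$ digit $d_j$ in position $2j$ for each $j<k$. The empty word gives all of $\Z$. Write $d\to_p d'$ if one word is a prefix of the other (equality included), or if $d'_j-d_j$ is a square modulo $p$ at the first index $j$ where they differ.

Given a finite set $S$ of odd primes, a \emph{box} is a set $\bigcap_{p\in S}[d^{(p)}]_p$. If $d^{(p)}$ has $k_p$ letters and $q=\prod p^{k_p}$, then the box is a union of $q$ cells of modulus $q^2$. We call $q$ its \emph{size}.

\begin{lemma}[Free digits]\label{lem:box}
Suppose that finitely many boxes $B_a=\bigcap_{p\in S}[d_a^{(p)}]_p$ of sizes $q_a$ are given intervals $I_a$, and that $I_a\preceq I_b$ whenever $a\neq b$ and $d_a^{(p)}\to_p d_b^{(p)}$ for all $p\in S$. Giving each of the $q_a$ cells of $B_a$ the interval $I_a$ produces an ordered family of weight $\sum_a q_a^{-\beta}|I_a|^f$.
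\end{lemma}

\begin{proof}
Let $x\in B_a$ and $y\in B_b$, with $y-x$ a square. Fix $p\in S$, and let $k$ be the length of the shorter of the two words at $p$. If $p^{2k}\mid y-x$, one word is a prefix of the other. Otherwise $y-x$ has $p$-adic valuation $2j$ for some $j<k$. The words then first differ at index $j$, and their difference there is congruent to the square $(y-x)/p^{2j}$. In both cases $d_a^{(p)}\to_p d_b^{(p)}$.

For $a\neq b$ it follows that $I_a\preceq I_b$. For $a=b$ only the first case can occur, so $x$ and $y$ lie in the same cell. Finally, $B_a$ contributes $q_a\cdot q_a^{-2\alpha}|I_a|^f$ to the weight.
\end{proof}

\begin{lemma}[The primes $5$ and $7$]\label{lem:35}
There is an ordered family with support $\{5,7\}$, all lengths less than $1$, and $Z_{\alpha,f}>1$ for $f=0.1081$.
\end{lemma}

\begin{proof}
Cut $[0,1]$ into twelve consecutive intervals whose lengths, in thousandths, head the columns below. An entry $d$ in row $v$ stands for the box $[v]_5\cap[d]_7$, and it receives the interval of its column. In the last row the word at $5$ is empty.
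\begin{center}
\small
\setlength{\tabcolsep}{5pt}
\begin{tabular}{c|cccccccccccc}
$v$ &181&181&58&19&19&11&4&19&19&181&181&127\\ \hline
0 & &05& & &006& & &0002& &1& & \\
1 &03& & &005& & & & &0004& &2& \\
2 & & &003& &0003& & & & &04& &4\\
3 & &3& &0006& & & &004& & &01& \\
4 &6& &06& & & &0001& &001& & & \\
empty& & & & & &0000& & & & & &
\end{tabular}
\end{center}
The squares modulo $5$ are $0$ and $\pm1$. To apply Lemma~\ref{lem:box}, it is therefore enough to consider two cyclically adjacent rows $v,v+1$ together with the last row. Their nine entries occupy distinct columns, and from left to right they read
\[
\begin{array}{c|lllllllll}
0,1&03&05&005&006&0000&0002&0004&1&2\\
1,2&03&003&005&0003&0000&0004&04&2&4\\
2,3&3&003&0006&0003&0000&004&04&01&4\\
3,4&6&3&06&0006&0000&0001&004&001&01\\
4,0&6&05&06&006&0000&0001&0002&001&1
\end{array}
\]
In each list no word is a prefix of another. Where two words first differ, the letter of the later word minus that of the earlier one is $1$, $2$ or $4$ modulo $7$. These are the nonzero squares, and their negatives are nonsquares. So $\to_7$ always points to the right, and Lemma~\ref{lem:box} applies.

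Put $g=5^{-\beta}=0.435283\ldots$ and $s=7^{-\beta}=0.365808\ldots$. The weight is
\begin{align*}
 &4g(s+s^2)(0.181)^f+gs(0.127)^f+g(s^2+s^3)(0.058)^f\\
 &\qquad+4g(s^3+s^4)(0.019)^f+s^4(0.011)^f+gs^4(0.004)^f.
\end{align*}
Rounding each term down, we find that it is at least
\[
 0.72315+0.12739+0.05847+0.07584+0.01099+0.00429=1.00013.\qedhere
\]
\end{proof}

\begin{lemma}[The primes $23$ and $43$]\label{lem:989}
There is an ordered family with support $\{23,43\}$, all lengths less than $1$, and $Z_{\alpha,f}>1$ for $f=0.0256$.
\end{lemma}

\begin{proof}
An entry $y\,[a,b]$ in row $x$ of the following table stands for the box $[x]_{43}\cap[y]_{23}$ with the interval $[a/154,b/154]$. Here $x$ and $y$ are one-letter words, so each of the $38$ boxes has size $989$.
\[
\begin{array}{r|lllll}
0&1\,[0,4]&14\,[4,8]&3\,[8,26]&4\,[50,58]&\\
1&0\,[8,14]&1\,[14,26]&9\,[26,34]&13\,[58,66]&2\,[66,89]\\
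10&0\,[14,26]&1\,[26,34]&9\,[34,42]&13\,[66,80]&2\,[89,112]\\
5&7\,[34,42]&9\,[42,50]&&&\\
16&0\,[42,50]&1\,[50,65]&9\,[65,80]&2\,[112,117]&4\,[117,122]\\
41&0\,[50,65]&1\,[65,80]&9\,[80,90]&2\,[127,132]&4\,[132,137]\\
14&19\,[80,90]&9\,[90,100]&21\,[100,121]&22\,[137,142]&2\,[142,150]\\
11&19\,[90,100]&9\,[100,106]&21\,[121,142]&22\,[142,150]&2\,[150,154]\\
24&13\,[106,112]&&&&\\
25&13\,[122,127]&&&&
\end{array}
\]
Both primes are $3$ modulo $4$, and their nonzero squares are
\begin{align*}
 \text{modulo }23:&\quad 1,2,3,4,6,8,9,12,13,16,18;\\
 \text{modulo }43:&\quad 1,4,6,9,10,11,13,14,15,16,17,21,23,24,25,31,35,36,38,40,41.
\end{align*}
Within a row, the values of $y$ form a Paley chain modulo $23$ and the intervals run from left to right. This verifies the hypothesis of Lemma~\ref{lem:box} for two boxes in the same row.

Between distinct row labels, $\to_{43}$ points down the table, except for six pairs where it points up:
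\begin{equation}\label{eq:back}
 5\to0,\qquad24\to5,\qquad25\to5,\qquad24\to16,\qquad24\to41,\qquad25\to41.
\end{equation}
Let $\tau(y,x')$ be the least $a'$ among the entries $y'\,[a',b']$ of row $x'$ with $y\to_{23}y'$, or $\infty$ if there is none. We need $b\leq\tau(y,x')$ for each entry $y\,[a,b]$ of row $x$ and each $x'\neq x$ with $x\to_{43}x'$. The values of $\tau$ are as follows.
\[
\begin{array}{r|rrrrrrrrrr}
y\backslash x'&0&1&10&5&16&41&14&11&24&25\\ \hline
0&0&8&14&42&42&50&90&100&106&122\\
1&0&14&26&34&50&65&80&90&106&122\\
2&4&66&89&\infty&112&127&142&150&\infty&\infty\\
3&8&26&34&34&65&80&80&90&\infty&\infty\\
4&50&58&66&34&117&132&137&142&106&122\\
7&\infty&8&14&34&42&50&80&90&106&122\\
9&50&26&34&42&65&80&90&100&106&122\\
13&4&58&66&\infty&112&127&80&90&106&122\\
14&4&8&14&34&42&50&90&100&\infty&\infty\\
19&4&8&14&42&42&50&80&90&\infty&\infty\\
21&0&8&14&34&42&50&100&121&\infty&\infty\\
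22&0&8&14&34&42&50&137&142&\infty&\infty
\end{array}
\]
Using \eqref{eq:back}, we list the relevant $x'$ for each row $x$, and the minimum of $\tau(y,x')$ over them for each entry of that row in turn.
\[
\begin{array}{r|l|l}
x&x'&\text{minima}\\ \hline
0&1,10,16,41,14,11,24,25&14,\ 8,\ 26,\ 58\\
1&10,5,16,41,14,11,24,25&14,\ 26,\ 34,\ 66,\ 89\\
10&5,16,41,14,11,24,25&42,\ 34,\ 42,\ 80,\ 112\\
5&0,16,41,14,11&42,\ 50\\
16&41,14,11,25&50,\ 65,\ 80,\ 127,\ 122\\
41&14,11&90,\ 80,\ 90,\ 142,\ 137\\
14&11,24,25&90,\ 100,\ 121,\ 142,\ 150\\
11&24,25&\infty,\ 106,\ \infty,\ \infty,\ \infty\\
24&5,16,41,25&112\\
25&5,41&127
\end{array}
\]
Each minimum is at least the corresponding right endpoint $b$, so Lemma~\ref{lem:box} applies.

The product of the $38$ numbers $b-a$ is
\[
 4^3\cdot5^6\cdot6^3\cdot8^{10}\cdot10^4\cdot12^2\cdot14\cdot15^4\cdot18\cdot21^2\cdot23^2>e^{82.88}.
\]
The geometric mean of the interval lengths thus exceeds $e^{82.88/38}/154>e^{-2.856}$. By the inequality of arithmetic and geometric means,
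\[
 \log Z_{\alpha,f}\geq\log38-\beta\log989-2.856f>0.07337-0.07312>0.\qedhere
\]
\end{proof}

At the prime $2$ there are no free digits. We use instead the fact that a square is either divisible by $4$ or congruent to $1$ modulo $8$.

\begin{lemma}[The prime $2$]\label{lem:two}
There is an ordered family with support $\{2\}$, all lengths less than $1$, and $Z_{\alpha,f}>1$ for $f=0.1533$.
\end{lemma}

\begin{proof}
All moduli in this proof are powers of $4$, possibly $1$. Let each of $I,J$ be an interval or empty. Say that an ordered family has \emph{type} $(I,J)$ if every cell containing an even integer has its interval inside $I$, and every cell containing an odd integer has its interval inside $J$. The empty family has type $(\no,\no)$, and the single pair $(\Z,I)$ has type $(I,I)$ and weight $|I|^f$. Translating all cells by $1$ turns type $(I,J)$ into type $(J,I)$ and preserves the weight.

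We use the following rule. Let $W_0,\ldots,W_7$ be intervals or empty sets, with $W_i\preceq W_{i+1}$ whenever both are nonempty, indices being read modulo $8$. For $0\leq r\leq3$, let $\cG_r$ be an ordered family of type $(W_r,W_{r+4})$. Then
\[
 \cG=\{(r+4X,K):0\leq r\leq3,\ (X,K)\in\cG_r\}
\]
is ordered. To see this, let $x$ and $y$ lie in the cells of distinct members, with $y-x$ a square. If $4\mid y-x$, both members come from the same $\cG_r$, and $(y-x)/4$ is a square, so \eqref{eq:order} for $\cG_r$ applies. Otherwise $x\equiv i$ and $y\equiv i+1\pmod8$ for some $i$, and the two intervals lie in $W_i$ and $W_{i+1}$ respectively.

The family $\cG$ has type $(I,J)$ if $W_i\subseteq I$ for even $i$ and $W_i\subseteq J$ for odd $i$. Its weight is $u\sum_r Z_{\alpha,f}(\cG_r)$, where $u=4^{-\alpha}=0.349460\ldots$.

Now put
\[
 (t_0,\ldots,t_8)=\tfrac1{1000}(0,278,340,378,443,565,648,731,1000),
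\]
and abbreviate $[t_i,t_j]$ to $ij$. We apply the rule once for each row below. In every row, each pair $(W_r,W_{r+4})$ is, up to order, the type of the empty family, of a single pair, or of an earlier row.
\[
\begin{array}{l|cccccccc}
\text{type obtained}&W_0&W_1&W_2&W_3&W_4&W_5&W_6&W_7\\ \hline
(I,\no)&I&\no&I&\no&I&\no&I&\no\\
(I,J),\ I\preceq J&I&J&\no&J&\no&\no&I&\no\\
(05,23)&02&23&\no&23&35&\no&05&\no\\
(05,14)&01&12&23&34&45&\no&05&\no\\
(47,58)&45&56&67&78&\no&56&67&\no\\
(08,08)&01&14&47&78&\no&05&58&\no
\end{array}
\]
The first two rows have weights $2u|I|^f$ and $4u^2(|I|^f+|J|^f)$. With $\lambda_{ij}=(t_j-t_i)^f$, the other four have weights
\begin{align*}
 w_3&=u\bigl(4u^2(\lambda_{02}+\lambda_{35})+4u\lambda_{23}+2u\lambda_{05}\bigr),\\
 w_4&=u\bigl(4u^2(\lambda_{01}+\lambda_{45})+2u(\lambda_{12}+\lambda_{34})+w_3\bigr),\\
 w_5&=u\bigl(2u(\lambda_{45}+\lambda_{78})+\lambda_{56}+\lambda_{67}\bigr),\\
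 w_6&=u\bigl(2u(\lambda_{01}+\lambda_{78})+w_4+w_5\bigr).
\end{align*}
We take the family from the last row. Expanding $w_6$ and collecting terms by interval length gives the following contributions, each rounded down.
\[
\begin{array}{ccc@{\qquad\quad}ccc}
\text{length}&\text{coefficient}&\text{contribution}&\text{length}&\text{coefficient}&\text{contribution}\\ \hline
0.278&2u^2+4u^4&0.24974&0.065&2u^3&0.05613\\
0.269&2u^2+2u^3&0.26950&0.038&4u^4&0.03613\\
0.122&2u^3+4u^4&0.10503&0.565&2u^4&0.02732\\
0.083&2u^2&0.16677&0.340&4u^5&0.01766\\
0.062&2u^3&0.05573&0.187&4u^5&0.01612
\end{array}
\]
These add up to $1.00013$, and all the lengths are less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a Paley chain $(s_0,\ldots,s_{t-1})$ modulo $p$, assign the interval $[j/t,(j+1)/t]$ to the box $[s_j]_p$. As $-1$ is not a square modulo $p$, Lemma~\ref{lem:box} gives an ordered family of weight $p^{-\beta}t^{1-f}$. This is at least $1$ when $f\leq1-\beta\log p/\log t$. The values of $f$ below satisfy this inequality, and the six chains are taken from~\cite{Kra}.
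\[
\begin{array}{rrlc}
p&t&\text{chain}&f\\ \hline
3&2&(0,1)&0.18089\\
11&4&(0,3,1,4)&0.10608\\
19&5&(0,5,11,9,16)&0.05452\\
31&7&(0,25,14,1,19,8,2)&0.08799\\
59&9&(0,49,15,7,16,19,35,36,5)&0.04093\\
103&11&(0,79,25,58,55,81,4,1,34,83,59)&0.00111
\end{array}
\]
The last column sums to $0.47152$. Together with Lemmas~\ref{lem:35}, \ref{lem:989} and~\ref{lem:two}, we now have nine ordered families with disjoint supports, each of weight at least $1$, and
\[
 \sum_i f_i=0.47152+0.1081+0.0256+0.1533=0.75852>\alpha.
\]
Lemma~\ref{lem:criterion} gives $D(N)\gg N^{0.7584}$.
\end{proof}

\section{Discussion of optimality}\label{sec:discussion}

Applied to Krachun's ten chains alone, Lemma~\ref{lem:criterion} gives every exponent below $0.75279\ldots$, and so recovers his theorem. His evidence that this value is optimal concerns only constructions from Paley chains, and is consistent with Theorem~\ref{thm:main}.

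The effect of coupling primes can be measured by the numbers $f_i$. At $\alpha=0.7584$, the chains modulo $7$ and $43$ would contribute about $0.0857$ in total, while $5$ and $23$ would contribute nothing. Lemmas~\ref{lem:35} and~\ref{lem:989} obtain $0.1337$ from the same four primes.

The exponent $0.7584$ is not the limit of the method, since the inequalities above have a little slack. We have also made no exhaustive search over pairs of primes, and have used no family supported on three or more primes. We do not know the supremum of the exponents that Lemma~\ref{lem:criterion} can give.

Nor does the paper determine the true order of $D(N)$. A wide gap separates Theorem~\ref{thm:main} from the upper bound in~\cite{OAI}, and we do not settle Ruzsa's question~\cite{Ruz} of whether $\log D(N)/\log N$ converges.

\end{document}
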